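\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\bN}{\bar N}

\begin{document}

\title{On the scaling law for the Farmer--Sidorowich prediction algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
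Farmer and Sidorowich proposed to forecast a chaotic time series by fitting a polynomial of degree $p$ to the nearest neighbours of the current time-delay vector. They predicted that with $N$ data points the error of a direct forecast $t$ steps ahead is of order $(N^{-1/D}e^{\lambda t})^{p+1}$, where $D$ is the dimension of the attractor and $\lambda$ is its largest Lyapunov exponent. We determine this error, with matching upper and lower bounds, for a typical observable of a smooth diffeomorphism of a $d$-dimensional manifold with a hyperbolic measure of dimension $D>d-1$. No mixing is assumed. For every delay length $k>D$, the error at most points of a typical trajectory is $(N^{-1/D}e^{\lambda t})^{q}N^{o(1)}$, where the integer $q$ depends only on $d$, $k$ and $p$. We have $q=p+1$ if $k=d$. For the delay lengths required by the Takens theorem, however, $q$ grows at least quadratically in $p$, so the predicted law is false in general. For $p=0$ we prove the law for all hyperbolic SRB measures of positive entropy. We also identify the spurious Lyapunov exponents of local linear models for all delay lengths $k=\binom{d+r}{d}-1>D$.
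\end{abstract}

\maketitle

\section{Introduction}

\subsection{Forecasting by local approximation}

Let $T$ be a map of a phase space $M$ and let $h:M\to\R$ be an observable. An initial state $x$ produces the time series $s_i=h(T^ix)$ and the time-delay vectors
\[
y_i=\phi_h(T^ix)=(s_i,s_{i-1},\ldots,s_{i-k+1})\in\R^k,
\]
where $k$ is the \textbf{delay length}. Lorenz \cite{Lor69} suggested predicting $s_{i+t}$ by finding an analogue of the present situation in the record and reading off what followed it. Farmer and Sidorowich \cite{FS87} turned this into a family of algorithms. One selects the vectors $y_j$ nearest to $y_i$, fits a polynomial of degree $p$ to the pairs $(y_j,s_{j+t})$, and evaluates it at $y_i$.

They also gave an error estimate, on heuristic and numerical grounds \cite{FS87,FS88} (see also \cite{Cas89}). On an attractor of dimension $D$, a record of length $N$ should contain neighbours at distance $N^{-1/D}$. This distance grows like $e^{\lambda t}$, where $\lambda$ is the largest Lyapunov exponent, and a polynomial of degree $p$ should leave a Taylor remainder of order $p+1$. The resulting \emph{scaling law} for the typical error is
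\begin{equation}\label{eq:FS}
E\approx N^{-(p+1)/D}e^{(p+1)\lambda t}.
\end{equation}
(We state it with the largest Lyapunov exponent, as in \cite{FS88}.) This is the standard account of how much data a forecast requires. Its case $p=0$ has recently reappeared in the study of scaling laws for foundation models of time series \cite{ZG25}.

Each step of the heuristic is in doubt. Neighbours in $\R^k$ need not be neighbours in $M$. They come from one deterministic orbit and may lie in a degenerate position. Moreover, the delay vectors lie on a curved subset of $\R^k$, on which a polynomial of degree $p$ can reproduce terms of higher order. As far as we know, \eqref{eq:FS} has been neither proved nor disproved for these algorithms. Our aim is to find the true law.

\subsection{Summary of the results}

We consider a smooth diffeomorphism of a compact $d$-dimensional manifold, a hyperbolic ergodic measure of dimension $D$, a typical observable and a delay length $k>D$.
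\begin{enumerate}
\item[(i)] If $D>d-1$, then \eqref{eq:FS} holds, up to a factor $N^{o(1)}$ in both directions, once $p+1$ is replaced by an algebraic invariant $q=q(d,k,p)$. For $p=0$, the condition $D>d-1$ can be replaced by the SRB property (Theorem \ref{thm:main}).
\item[(ii)] The invariant $q$ equals $p+1$ in some ranges of the parameters and is larger in others (Proposition \ref{prop:q} and Table \ref{tab}).
\item[(iii)] If $D>d-1$ and $k=\binom{d+r}{d}-1$, then the Lyapunov exponents of the fitted linear models are the sums of at most $r$ true exponents (Theorem \ref{thm:spurious}).
\end{enumerate}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
\textbf{parameters} & \textbf{true exponent $q$} & \textbf{the law \eqref{eq:FS}}\\ \hline
$p=0$ & $1$ & holds\\ \hline
$k=d$ & $p+1$ & holds\\ \hline
$p=1$, $k\geq d$ & $\min\{j:\binom{d+j}{d}>k+1\}$ & holds iff $k<d(d+3)/2$\\ \hline
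$k\geq d(d+3)/2$ & at least $2p+1$ & fails for $p\geq1$\\ \hline
$k\geq 2d$ & larger than $p^2/(4d)$ & fails for $p>4d$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The forecast error is $(N^{-1/D}e^{\lambda t})^qN^{o(1)}$ under the assumptions of Theorem \ref{thm:main}.}\label{tab}
\end{table}

\subsection{The Farmer--Sidorowich algorithm: precise formulation}

Fix $k\geq1$ and $p\geq0$. Let $\cV$ be the space of real polynomials on $\R^k$ of degree at most $p$, and let $m=\dim\cV=\binom{k+p}{p}$. Fix a number of neighbours $K\geq m$.

\begin{defn}\label{def:alg}
For $N>K$ and $0\leq i<N$, let $\cN_N(i)$ consist of the $K$ indices $j\in\{0,\ldots,N-1\}\setminus\{i\}$ with the smallest values of $\|y_j-y_i\|$. For $t\geq1$, let $\widehat Q_{N,i,t}\in\cV$ minimize
\[
\sum_{j\in\cN_N(i)}\bigl(s_{j+t}-Q(y_j)\bigr)^2
\]
over $Q\in\cV$. The \textbf{forecast error} is $E_N(i,t)=|s_{i+t}-\widehat Q_{N,i,t}(y_i)|$. Ties between neighbours or minimizers may be resolved in any way.
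\end{defn}

Let $\cP_j$ be the space of polynomials on $\R^d$ of degree at most $j$. We write $[f]_j\in\cP_j$ for the Taylor polynomial of order $j$ of $f$ at $0$.

\begin{defn}\label{def:q}
For a smooth map $\psi$ from a neighbourhood of $0\in\R^d$ to $\R^k$, let
\[
\cL_j^\psi:\cV\to\cP_j,\qquad \cL_j^\psi Q=[Q\circ\psi]_j.
\]
The \textbf{order of approximation} $q=q(d,k,p)$ is the least $j$ for which none of the maps $\cL_j^\psi$ is surjective.
\end{defn}

The entries of $\cL_j^\psi$ are polynomials in the Taylor coefficients of $\psi$. Hence $q$ can be found by computing generic ranks of finitely many explicit matrices.

\subsection{Main results}

Throughout the paper, $T$ is a $C^\infty$ diffeomorphism of a compact $d$-dimensional manifold $M$ without boundary. The measure $\mu$ is an ergodic $T$-invariant probability of positive entropy, and it is \textbf{hyperbolic}: its Lyapunov exponents $\lambda=\lambda_1\geq\cdots\geq\lambda_d$ are non-zero. We put $D=\dim_H\mu$; both $D$ and $\lambda$ are positive. The measure is \textbf{SRB} if its conditional measures on unstable manifolds are absolutely continuous. Prevalence is explained in Section \ref{sec:preval}.

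\begin{thm}[\textbf{Scaling law for the forecast error}]\label{thm:main}
Let $k>D$ and $q=q(d,k,p)$. Assume that either
\begin{enumerate}
\item[(A1)] $D>d-1$, or
\item[(A2)] $p=0$ and $\mu$ is an SRB measure.
\end{enumerate}
Then for a prevalent $h\in C^\infty(M)$, $\mu$-a.e.\ $x$ and all $\theta,\zeta\in(0,1)$,
\[
\lim_{N\to\infty}\frac1N\#\Bigl\{0\leq i<N:\ N^{-\theta}\leq\frac{E_N(i,t)}{(N^{-1/D}e^{\lambda t})^q}\leq N^{\theta}\ \text{ for all } 1\leq t\leq\frac{1-\zeta}{\lambda D}\log N\Bigr\}=1.
\]
\end{thm}

The range of $t$ extends, up to the factor $1-\zeta$, to the time at which $N^{-1/D}e^{\lambda t}$ reaches $1$.

\begin{prop}\label{prop:q}
We have $1\leq q\leq m$, and:
\begin{enumerate}
\item[(a)] $q=1$ if $p=0$, and $q=p+1$ if $k=d$;
\item[(b)] $q=\min\{j:\binom{d+j}{d}>k+1\}$ if $p=1$;
\item[(c)] $q\geq2p+1$ if $k\geq d(d+3)/2$, and $q>p^2/(4d)$ if $k\geq2d$.
\end{enumerate}
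\end{prop}

For $p=1$, let $A_{N,i}$ be the linear part of the fitted model
\[
(y^{(1)},\ldots,y^{(k)})\mapsto\bigl(\widehat Q_{N,i,1}(y),y^{(1)},\ldots,y^{(k-1)}\bigr)
\]
of the transition $y_i\mapsto y_{i+1}$. The Eckmann--Ruelle method \cite{EKRC86} estimates Lyapunov exponents by multiplying such matrices. It returns $k$ numbers, whereas the system has only $d$ exponents. We denote singular values by $\sigma_1\geq\sigma_2\geq\cdots$.

\begin{thm}[\textbf{Spurious Lyapunov exponents}]\label{thm:spurious}
Let $D>d-1$, $p=1$ and $k=\binom{d+r}{d}-1>D$ for some $r\geq1$. Let $\Lambda_1\geq\cdots\geq\Lambda_k$ be the numbers
\[
n_1\lambda_1+\cdots+n_d\lambda_d,\qquad n_1,\ldots,n_d\in\{0,1,\ldots\},\quad 1\leq n_1+\cdots+n_d\leq r,
\]
listed with multiplicity. Then for a prevalent $h\in C^\infty(M)$, $\mu$-a.e.\ $x$ and every $\theta>0$,
\[
\lim_{L\to\infty}\liminf_{N\to\infty}\frac1N\#\Bigl\{0\leq i\leq N-L:\ \max_{a\leq k}\Bigl|\frac1L\log\sigma_a(A_{N,i+L-1}\cdots A_{N,i})-\Lambda_a\Bigr|<\theta\Bigr\}=1.
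\]
\end{thm}

\subsection{Relation to earlier work}

Bara\'nski, Gutman and \'Spiewak \cite{BGS24} proved that the averaging version of the algorithm converges almost surely when $k>\dim_H\mu$. Pointwise bounds in terms of the size of the neighbourhood are given in \cite{Sp25}. These results let $N\to\infty$ before the neighbourhood shrinks, so they give no rate in $N$. Local expansions of the error of analogue forecasts appear in \cite{Pla21}, and the dependence of the error on the horizon is studied in \cite{BD23}.

Sauer, Tempkin and Yorke \cite{STY98} discovered that a linear fit in a high-dimensional reconstruction uses its spare coefficients to cancel nonlinear terms, and that this creates spurious exponents. Definition \ref{def:q} formalizes their mechanism for every degree. The explicit formulas of \cite{STY98,TY07} concern one-dimensional systems and planar systems reconstructed in $\R^5$. Theorem \ref{thm:spurious} gives the formula in all dimensions, for fits computed from a single orbit. Convergence of the Eckmann--Ruelle method to the true exponents was studied by Mera and Mor\'an \cite{MM00}.

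Our method comes from \'Spiewak's analysis of the False Nearest Neighbours algorithm \cite{Sp26}. He bounds the probability of an unwanted near-return by combining transversality in the observable with a decoupling of two orbit points. The Borel--Cantelli lemma then excludes such returns, and the ergodic theorem converts this into a statement about most indices. We apply this scheme to whole configurations of $K+1$ orbit points, and to Taylor polynomials of the observable in place of its values. For the decoupling we use the Shannon--McMillan--Breiman theorem instead of decay of correlations, a device familiar from the theory of return times \cite{OW93,Kon98}. We also use Stone's geometric lemma on nearest neighbours \cite{Sto77}.

\subsection{Discussion of the results and assumptions}

Definition \ref{def:alg} is the leave-one-out form of the algorithm. The proof shows that for most $i$ the neighbours are separated from $i$ in time by a positive power of $N$, so the value being predicted does not enter the fit. We do not treat a test set disjoint from the record.

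Condition (A1) holds for every SRB measure of positive entropy on a surface, and for hyperbolic ergodic volumes. Some condition of this kind is necessary: if $\mu$ is carried by an invariant submanifold, then $d$ in $q(d,k,p)$ has to be replaced by a smaller number. The observable must also be typical. For the first coordinate of the H\'enon map, $s_{i+1}$ is a quadratic polynomial in $(s_i,s_{i-1})$, and the corresponding error vanishes.

We do not determine the error for $p\geq1$ and $D\leq d-1$. Iterated forecasts, flows and noisy data are not covered either. Theorem \ref{thm:spurious} concerns only the stated delay lengths and the stated order of limits.

\section{Definitions and preliminaries}

We embed $M$ in a Euclidean space and use the Euclidean distance. Balls are closed, and $B(S,\rho)$ is the $\rho$-neighbourhood of a set $S$; in $M^l$ we use the maximum metric. For $z\in M$ let $\kappa_z$ be the exponential map at $z$, composed with a linear isometry $\R^d\to T_zM$ which depends measurably on $z$. The maps $\kappa_z$ and $f_z=\kappa_{Tz}^{-1}\circ T\circ\kappa_z$, and their inverses, have uniformly bounded derivatives of each order on balls of a fixed radius. Constants $C,c>0$ may change from line to line.

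\subsection{Hyperbolic measures}

By the theorem of Barreira, Pesin and Schmeling \cite{BPS99},
\begin{equation}\label{eq:dim}
\lim_{s\to0}\frac{\log\mu(B(z,s))}{\log s}=D\quad\text{for $\mu$-a.e.\ }z.
\end{equation}
Saussol \cite[Section 3]{Sau06} showed that a Lipschitz map with an ergodic measure of positive entropy has a positive lower recurrence rate almost everywhere. Applied to $T$ and $T^{-1}$, this gives $a_0>0$ such that for $\mu$-a.e.\ $z$
\begin{equation}\label{eq:rec}
\|T^jz-z\|\geq c(z)|j|^{-a_0}\quad\text{for all } j\neq0.
\end{equation}

We use Lyapunov charts in the following form (\cite[Theorem S.3.1]{KH95}, \cite[Section 2.1]{LY85}). Fix $0<\chi<\frac12\min|\lambda_i|$. For every small $\eps>0$ there are, almost everywhere, a measurable function $\ell\geq1$ with $\ell(T^{\pm1}z)\leq e^\eps\ell(z)$, and norms $|\cdot|_z$ on $\R^d$ with $c\|u\|\leq|u|_z\leq\ell(z)\|u\|$, such that:
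\begin{itemize}
\item $|u|_z$ is the larger of the norms of the stable and unstable components of $u$;
\item in these norms $Df_z(0)$ expands the unstable space by at least $e^{2\chi}$, contracts the stable space by a factor at most $e^{-2\chi}$, and has norm at most $e^{\lambda+\eps}$;
\item $f_z-Df_z(0)$ is $\eps$-Lipschitz on $\{|u|_z\leq\ell(z)^{-1}\}$.
\end{itemize}

For a partition $\xi$ write $\xi^W=\bigvee_{|i|\leq W}T^{-i}\xi$. The next two lemmas are standard consequences of the charts.

\begin{lem}\label{lem:partition}
There is a countable partition $\xi$ of finite entropy such that for $\mu$-a.e.\ $z$ and all large $W$ we have $\xi^W(z)\subset B(z,e^{-\chi W/3})$.
\end{lem}

\begin{proof}
Put $s(z)=c\,\ell(z)^{-2}$ with $c$ small. Suppose that $\|T^iy-T^iz\|\leq s(T^iz)$ for $|i|\leq n$. Then $T^iy=\kappa_{T^iz}(u_i)$, where $|u_i|_{T^iz}\leq\ell(T^iz)^{-1}\leq1$. If the unstable component of $u_0$ dominates, it keeps dominating and grows by at least $e^\chi$ at each forward step. Otherwise the same holds for the stable component and backward steps. Hence $\|y-z\|\leq Ce^{-\chi n}$.

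Choose $s_0$ such that $X=\{s\geq s_0\}$ has positive measure. Let $\tau_X$ be the first return time to $X$, and let $C_T\geq1$ be a Lipschitz constant of $T$. Put $\tilde s=s_0(C_Te^{2\eps})^{-\tau_X}$ on $X$ and $\tilde s=1$ elsewhere. By Kac's formula $\log\tilde s$ is integrable. Ma\~n\'e's lemma \cite[Lemma 2]{Man81} therefore gives a countable partition $\xi$ of finite entropy with $\diam\xi(z)\leq\tilde s(z)$ almost everywhere.

If $T^iz\in X$ and $T^iy\in\xi(T^iz)$, then $\|T^jy-T^jz\|\leq s(T^jz)$ from time $i$ until the next visit to $X$. For large $W$ the orbit of $z$ visits $X$ during $[-W,-W/2]$, so the first paragraph applies with $n=\lfloor W/2\rfloor$.
\end{proof}

\begin{lem}\label{lem:deriv}
Let $h\in C^\infty(M)$ and $\eps>0$. For $\mu$-a.e.\ $z$ there is $C$ such that
\[
\|D^j(h\circ T^t\circ\kappa_z)(u)\|\leq Ce^{(j\lambda+\eps)t}
\]
for all $t\geq1$, $0\leq j\leq q+1$ and $\|u\|\leq C^{-1}e^{-(\lambda+\eps)t}$.
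\end{lem}

\begin{proof}
Use charts with a parameter $\eps'$ much smaller than $\eps$, and put $f_{a,b}=f_{T^{b-1}z}\circ\cdots\circ f_{T^az}$. In the charts each $f_{T^az}$ is $e^{\lambda+2\eps'}$-Lipschitz. So if $\|u\|\leq\ell(z)^{-2}e^{-(\lambda+3\eps')t}$, the points $u_a=f_{0,a}(u)$ stay in the charts for $a\leq t$, and
\[
\|Df_{a,b}(u_a)\|\leq C\ell(z)e^{3\eps't}e^{\lambda(b-a)}\qquad(0\leq a\leq b\leq t).
\]
For $j\geq2$ the chain rule gives $D^jf_{0,b}(u)=\sum_{a<b}Df_{a+1,b}(u_{a+1})\,Y_a$. Here $\|Y_a\|$ is bounded by a constant times a sum of products $\prod_i\|D^{j_i}f_{0,a}(u)\|$ with $\sum_i j_i=j$ and all $j_i<j$. Since $\lambda>0$, induction on $j$ yields $\|D^jf_{0,b}(u)\|\leq C_j(z)e^{c_j\eps't}e^{j\lambda b}$, with $c_j$ depending only on $j$. It remains to compose with $h\circ\kappa_{T^tz}$.
\end{proof}

\subsection{Sublevel sets of polynomials}

The Remez inequality of Brudnyi and Ganzburg \cite{BG73} implies that for a non-zero polynomial $F$ of degree at most $b$ on $\R^l$ and a ball $B$,
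\begin{equation}\label{eq:remez}
\Leb\{v\in B:|F(v)|\leq\delta\sup\nolimits_B|F|\}\leq C(b,l)\,\delta^{1/b}\Leb(B).
\end{equation}

\begin{lem}\label{lem:cover}
Let $F$ be a polynomial on $\R^d$ of degree at most $b$, with some coefficient of modulus at least $1$. For $0<\delta<1$, the set $\{\|v\|\leq4:|F(v)|\leq\delta^b\}$ can be covered by $C(b,d)\delta^{1-d}$ balls of radius $\delta$.
\end{lem}

\begin{proof}
Consider the cubes of a grid of mesh $\delta/\sqrt d$ which meet this set. Those contained in $\{|F|\leq\delta^b\}$ have total volume at most $C\delta$ by \eqref{eq:remez}. The others meet the hypersurface $\{F^2=\delta^{2b}\}$. By Wongkew's theorem \cite{Won93}, its $\delta$-neighbourhood has volume at most $C(b,d)\delta$ in $B(0,5)$.
\end{proof}

\subsection{Prevalence and transversality}\label{sec:preval}

Put $J=(p+1)^k$, so that $m\leq J$. Let $\cH$ be the space of polynomials of degree at most $(k+1)(J+1)$ on the ambient Euclidean space. Let $\cB$ be its unit ball, with normalized Lebesgue measure $\Leb$. A property holds for a \textbf{prevalent} observable if, for every $h\in C^\infty(M)$, it holds for $h_\alpha=h+\alpha$ for $\Leb$-a.e.\ $\alpha\in\cB$. This is prevalence in the sense of \cite{HSY92}, with a polynomial probe as in \cite{SYC91,Sp26}. From now on $h$ is fixed, $\phi_\alpha=\phi_{h_\alpha}$, and neighbours and errors refer to $h_\alpha$.

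\begin{lem}\label{lem:interp}
There are $C,b_0$ with the following property. If $z_0,\ldots,z_k\in M$ have mutual distances at least $\delta\in(0,1]$ and $\pi_0,\ldots,\pi_k\in\cP_J$, then some $\alpha\in\cH$ satisfies $[\alpha\circ\kappa_{z_a}]_J=\pi_a$ for all $a$, and $\|\alpha\|\leq C\delta^{-b_0}\max_a\|\pi_a\|$.
\end{lem}

\begin{proof}
Extend $\pi_a\circ\kappa_{z_a}^{-1}$ to a function $\tilde\pi_a$ on an ambient neighbourhood of $z_a$, using the nearest point projection to $M$. The polynomial $w_a(y)=\prod_{a'\neq a}\langle y-z_{a'},z_a-z_{a'}\rangle^{J+1}$ vanishes to order $J+1$ at the other points, and $w_a(z_a)\geq\delta^{2k(J+1)}$. Multiply $w_a$ by the Taylor polynomial of order $J$ of $\tilde\pi_a/w_a$ at $z_a$, and sum over $a$.
\end{proof}

\begin{lem}\label{lem:trans}
If $z$ is not periodic, then there is $C(z)$ such that for all $y\neq z$ and $\rho>0$
\[
\Leb\{\alpha\in\cB:\|\phi_\alpha(y)-\phi_\alpha(z)\|\leq\rho\}\leq C(z)\bigl(\rho/\|y-z\|\bigr)^k.
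\]
\end{lem}

\begin{proof}
The map $\alpha\mapsto\phi_\alpha(y)-\phi_\alpha(z)$ is affine. If $\Psi_y$ is its linear part, the measure in question is at most $C(\rho/\sigma_k(\Psi_y))^k$ by \cite[Lemma 4.2]{SYC91}.

The signed measures $\delta_{T^{-i}y}-\delta_{T^{-i}z}$, $0\leq i<k$, are linearly independent. This is clear if $y$ is not on the orbit of $z$. If $y=T^lz$, a relation between them would give a non-zero Laurent polynomial annihilated by multiplication by $X^l-1$. Since $\cH$ interpolates arbitrary values at $2k$ points, $\Psi_y$ has rank $k$.

As $y\to z$, every limit point of $\Psi_y/\|y-z\|$ has the form $\alpha\mapsto(D(\alpha\circ T^{-i})(z)v)_{0\leq i<k}$ with $\|v\|=1$. This map has rank $k$ by Lemma \ref{lem:interp}. Compactness now gives $\sigma_k(\Psi_y)\geq c(z)\|y-z\|$.
\end{proof}

\subsection{The order of approximation}

\begin{proof}[\bf Proof of Proposition \ref{prop:q}]
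The map $\cL_0^\psi$ is always surjective, and surjectivity of $\cL_j^\psi$ requires $j+1\leq\binom{d+j}{d}\leq m$. This proves $1\leq q\leq m$, as well as the upper bounds in (a) and (b). For the lower bounds take $\psi=\mathrm{id}$ in (a). In (b), let the coordinates of $\psi$ include all non-constant monomials of degree at most $j$, whenever there are at most $k$ of them.

If $k\geq d(d+3)/2$, let the coordinates of $\psi$ include all monomials of degrees $1$ and $2$. Every monomial of degree at most $2p$ is a product of at most $p$ of these.

If $k\geq2d$, put $s=\lfloor p/(2d)\rfloor+1$ and let the coordinates include $u_i$ and $u_i^s$ for $1\leq i\leq d$. Dividing the exponents by $s$, we write a monomial of degree at most $p^2/(4d)$ as a product of at most $d(s-1)+p^2/(4ds)\leq p$ coordinates.
\end{proof}

We also note that $\cL_J^\psi$ is injective for $\psi(u)=(u_1^{(p+1)^i})_{0\leq i<k}$. Indeed, distinct monomials of $\cV$ are sent to distinct powers of $u_1$ with exponents below $J$.

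\section{True and false neighbours}

In this section we show that for $k>D$ the neighbours chosen by the algorithm are close in $M$, at the expected scale. We start with the decoupling estimate.

\begin{lem}\label{lem:decouple}
For every $\eps>0$ there are sets $G$ of measure arbitrarily close to one with the following property. Let $\rho$ be small enough, let $1\leq l\leq K$, and let the integers $j_0,\ldots,j_l$ differ pairwise by at least $(7/\chi)\log(1/\rho)$. Then for every Borel set $E\subset G^{l+1}$,
\begin{equation}\label{eq:decouple}
\mu\{z:(T^{j_0}z,\ldots,T^{j_l}z)\in E\}\leq\rho^{-\eps}\mu^{\otimes(l+1)}(B(E,\rho)).
\end{equation}
\end{lem}

\begin{proof}
Take $\xi$ from Lemma \ref{lem:partition}. Let $\mathcal F_W$ be the $\sigma$-algebra generated by $T^{-i}\xi$, $i<-W$, and let $I(z)=-\log\mu(\xi(z)\mid\mathcal F_0)(z)$. Then $\int I\,d\mu=h_\mu(T,\xi)$ and
\[
-\log\mu(\xi^W(z)\mid\mathcal F_W)(z)=\sum_{|i|\leq W}I(T^iz).
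\]
By the ergodic theorem this equals $2Wh_\mu(T,\xi)+o(W)$ almost everywhere. So does $-\log\mu(\xi^W(z))$, by the two-sided Shannon--McMillan--Breiman theorem. Put $\eps'=\eps\chi/(4K+4)$. It follows that almost every point belongs, for all large $W$, to
\[
\Omega_W=\{z:\mu(\xi^W(z)\mid\mathcal F_W)(z)\leq e^{\eps'W}\mu(\xi^W(z))\}.
\]
Choose $G$ on which this and the inclusion of Lemma \ref{lem:partition} hold for all $W\geq W_0$.

Let $W=\lceil(3/\chi)\log(1/\rho)\rceil$. For an atom $X$ of $\xi^W$, the set $X\cap\Omega_W$ is measurable with respect to $\bigvee_{i\leq W}T^{-i}\xi$, and $\mu(X\cap\Omega_W\mid\mathcal F_W)\leq e^{\eps'W}\mu(X)$. The times $j_a$ differ by more than $2W$. Conditioning successively, from the latest time to the earliest, we obtain
\[
\mu\Bigl(\bigcap_{a=0}^lT^{-j_a}(X_a\cap\Omega_W)\Bigr)\leq e^{(l+1)\eps'W}\prod_{a=0}^l\mu(X_a)\leq\rho^{-\eps}\prod_{a=0}^l\mu(X_a)
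\]
for any atoms $X_0,\ldots,X_l$. Sum this over the products $X_0\times\cdots\times X_l$ which meet $E$. They are disjoint and contained in $B(E,\rho)$.
\end{proof}

Call a compact set $G$ \textbf{$\eps$-regular} if it has the property of Lemma \ref{lem:decouple}, the constants in \eqref{eq:rec} and Lemma \ref{lem:trans} are uniform on $G$, and
\begin{equation}\label{eq:regular}
C^{-1}s^{D+\eps}\leq\mu(B(z,s))\leq Cs^{D-\eps}\qquad(z\in G,\ 0<s\leq1).
\end{equation}
By \eqref{eq:dim}, there are $\eps$-regular sets of measure arbitrarily close to one. Their compact subsets are again $\eps$-regular. By \eqref{eq:regular}, an $s$-separated subset of $G$ has at most $Cs^{-D-\eps}$ points, and
\begin{equation}\label{eq:frostman}
\mu\bigl(B(G,\rho)\cap B(y,s)\bigr)\leq Cs^{D-\eps}\qquad(y\in M,\ s\geq\rho).
\end{equation}

\begin{lem}\label{lem:stone}
There is $C_1=C_1(k,K)$ such that for $\Leb$-a.e.\ $\alpha$, every Borel set $G$ and $\mu$-a.e.\ $x$,
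\[
\limsup_{N\to\infty}\frac1N\#\bigl\{0\leq i<N:T^jx\notin G\text{ for some }j\in\{i\}\cup\cN_N(i)\bigr\}\leq C_1(1-\mu(G)).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:trans} and Fubini's theorem, the vectors $y_i$ are distinct for a.e.\ $(\alpha,x)$. Fix $j$, and cover $\R^k$ by a number of cones depending only on $k$, with vertex $y_j$ and angular diameter less than $\pi/3$. Among the $y_i$ in one cone with $j\in\cN_N(i)$, take one farthest from $y_j$. All the others are strictly closer to it than $y_j$ is, so there are fewer than $K$ others. Thus each $j$ belongs to a bounded number of the sets $\cN_N(i)$. Now apply the ergodic theorem.
\end{proof}

\begin{prop}\label{prop:true}
Let $k>D$. For $\Leb$-a.e.\ $\alpha$, $\mu$-a.e.\ $x$ and every $\gamma>0$,
\[
\lim_{N\to\infty}\frac1N\#\bigl\{0\leq i<N:\|T^jx-T^ix\|\leq N^{\gamma-1/D}\text{ for all }j\in\cN_N(i)\bigr\}=1.
\]
\end{prop}

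\begin{proof}
It suffices to treat one $\gamma<1/D$. Put $\gamma'=\gamma(k-D)/(2k)$, take $\eps$ small in terms of $\gamma'$, and let $G$ be $\eps$-regular. Write $\bN=2^n$, $R=\bN^{\gamma-1/D}$ and $\rho=\bN^{\gamma'-1/D}$. Let $Z_n$ be the set of $(\alpha,z)\in\cB\times G$ such that, for some $|j|\leq\bN$,
\[
T^jz\in G,\qquad\|T^jz-z\|>R,\qquad\|\phi_\alpha(T^jz)-\phi_\alpha(z)\|\leq\rho.
\]
Let $n$ be large, $|j|\geq n^2$ and $s\geq R$. By \eqref{eq:decouple} at scale $R$ and \eqref{eq:regular},
\[
\mu\{z\in G\cap T^{-j}G:\|T^jz-z\|\leq s\}\leq CR^{-\eps}s^{D-\eps}.
\]
For these $j$ we apply Lemma \ref{lem:trans} and sum over the dyadic values $s=2R,4R,\ldots$. For $|j|<n^2$ we use Lemma \ref{lem:trans} alone. Since $k>D$, this gives
\[
(\Leb\otimes\mu)(Z_n)\leq Cn^2(\rho/R)^k+C\bN\rho^kR^{D-k-2\eps}\leq Cn^2\bN^{-\gamma(k-D)/2+2\eps/D},
\]
which is summable. By the Borel--Cantelli lemma, for a.e.\ $\alpha$ there are $n_0$ and $G'\subset G$, with $\mu(G\setminus G')$ arbitrarily small, such that $(\alpha,z)\notin Z_n$ for $z\in G'$ and $n\geq n_0$.

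Let $\bN/2<N\leq\bN$. Cover $G$ by $Cs^{-D-\eps}=o(N)$ balls of radius $s=\bN^{\gamma'/2-1/D}$. Only $o(N)$ of the points $T^ix$, $0\leq i<N$, lie in a ball containing at most $K$ of them. For every other $i$ with $T^ix\in G$, all $j\in\cN_N(i)$ satisfy $\|y_j-y_i\|\leq Cs\leq\rho$. If moreover $T^ix$ and its neighbours belong to $G'$, then $\|T^jx-T^ix\|\leq R\leq N^{\gamma-1/D}$. Apply Lemma \ref{lem:stone} to $G'$, and let $\mu(G')\to1$ along a sequence.
\end{proof}

\section{The scaling law}

\subsection{Reduction to two propositions}\label{sec:reduction}

Throughout this section the assumptions of Theorem \ref{thm:main} are in force. Put
\[
\psi_z=\phi_\alpha\circ\kappa_z,\qquad g_{z,t}=h_\alpha\circ T^t\circ\kappa_z.
\]
Give $\cP_J$ an $O(d)$-invariant inner product in which homogeneous polynomials of different degrees are orthogonal. The first proposition describes the fitting problem after rescaling a small ball to unit size.

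\begin{prop}\label{prop:normal}
For $\Leb$-a.e.\ $\alpha$, every $\eps>0$ and $\mu$-a.e.\ $z$, the map $\cL_{q-1}^{\psi_z}$ is surjective, and there are a constant $C$ and a basis $Q_1,\ldots,Q_m$ of $\cV$, with $\|Q_a\|\leq C$, having the following property. For every $t\geq1$ there are $Q^t\in\cV$, a number $\omega_t$ with
\begin{equation}\label{eq:omega}
C^{-1}e^{(q\lambda-\eps)t}\leq\omega_t\leq Ce^{(q\lambda+\eps)t},
\end{equation}
and orthonormal homogeneous polynomials $P_0,\ldots,P_m\in\cP_J$, such that the functions
\[
\widetilde P_0(v)=\frac{(g_{z,t}-Q^t\circ\psi_z)(Rv)}{R^q\omega_t},\qquad\widetilde P_a(v)=\frac{Q_a(\psi_z(Rv))}{R^{\deg P_a}}\quad(1\leq a\leq m)
\]
satisfy
\begin{equation}\label{eq:normal}
|\widetilde P_a(v)-P_a(v)|\leq CRe^{(\lambda+2\eps)t}\qquad(0\leq a\leq m,\ \|v\|\leq4)
\end{equation}
whenever $0<R\leq C^{-1}e^{-(\lambda+2\eps)t}$.
\end{prop}

Write $P=(P_1,\ldots,P_m)^{\top}$. For $v=(v_0,\ldots,v_K)\in(\R^d)^{K+1}$, with all sums over $1\leq l\leq K$, define
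\[
\Gamma(v)=\det\sum P(v_l)P(v_l)^{\top},\qquad
\Delta(v)=\det\begin{pmatrix}\sum P(v_l)P(v_l)^{\top}&\sum P(v_l)P_0(v_l)\\ P(v_0)^{\top}&P_0(v_0)\end{pmatrix}.
\]
Let $F_{z,t}=\Gamma\Delta$. Its degree is at most $b=(4m+1)J$.

This polynomial is non-zero. Indeed, $P_1,\ldots,P_m$ are linearly independent and $K\geq m$, so $\Gamma\neq0$ for some $v_1,\ldots,v_K$. For this choice, $\Delta/\Gamma$ as a function of $v_0$ is $P_0$ minus a combination of $P_1,\ldots,P_m$, and so does not vanish identically. Orthonormal systems in $\cP_J$ form a compact set. Hence the largest modulus of a coefficient of $F_{z,t}$ lies between two positive constants independent of $z$ and $t$.

The second proposition says that a point and its neighbours are in general position with respect to $F_{z,t}$. Given $N$, $\zeta$ and $\gamma$, put
\[
n=\lceil\log_2N\rceil,\qquad\bN=2^n,\qquad R=\bN^{\gamma-1/D},\qquad t_n=\frac{1-\zeta}{\lambda D}\log\bN.
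\]
Given also $\tau$, we shall always require
\begin{equation}\label{eq:param}
0<\tau<\frac{\zeta}{2D},\qquad\gamma+\frac{2\eps}{\lambda D}\leq\frac{\zeta}{2D}.
\end{equation}
Then for $t\leq t_n$,
\begin{equation}\label{eq:eta}
Re^{(\lambda+2\eps)t}\leq\bN^{-\zeta/(2D)}=o(N^{-\tau}).
\end{equation}

\begin{prop}\label{prop:position}
The following holds for $\Leb$-a.e.\ $\alpha$. Fix $\zeta\in(0,1)$ and $\tau$ as in \eqref{eq:param}. Let $\gamma>0$ be small enough in terms of these, and let $\eps>0$ be small enough in terms of $\gamma$. For every $\eps_0>0$ there is a compact set $G$, on which Proposition \ref{prop:normal} holds with a uniform constant, such that for $\mu$-a.e.\ $x$ and all large $N$, all but at most $\eps_0N$ indices $0\leq i<N$ have the following property. Writing $\cN_N(i)=\{j_1,\ldots,j_K\}$ and $j_0=i$, there are $z\in G$ and $v_0,\ldots,v_K\in B(0,4)$ with
\[
T^{j_l}x=\kappa_z(Rv_l)\quad(0\leq l\leq K),\qquad|F_{z,t}(v)|\geq N^{-\tau}\quad(1\leq t\leq t_n).
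\]
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
It suffices to consider fixed rational $\theta$ and $\zeta$. Choose $\tau,\gamma,\eps$ as in Proposition \ref{prop:position}, with each of $\tau$, $q\gamma$ and $\eps/(\lambda D)$ smaller than $\theta/3$. Let $i$, $z$ and $v$ be as in that proposition, and let $1\leq t\leq t_n$.

Define $\widetilde\Gamma$ and $\widetilde\Delta$ like $\Gamma$ and $\Delta$, with $\widetilde P_a$ in place of $P_a$. Both $|\Gamma(v)|$ and $|\Delta(v)|$ are bounded above and their product is at least $N^{-\tau}$. By \eqref{eq:normal} and \eqref{eq:eta}, for large $N$
\begin{equation}\label{eq:dets}
cN^{-\tau}\leq|\widetilde\Gamma(v)|\leq C,\qquad cN^{-\tau}\leq|\widetilde\Delta(v)|\leq C.
\end{equation}
In particular the least squares problem has a unique solution. Subtracting $Q^t(y_j)$ from the data $s_{j+t}$ shifts this solution by $Q^t$. In the basis $R^{-\deg P_a}Q_a$, the normal equations therefore give
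\begin{equation}\label{eq:fit}
\widehat Q_{N,i,t}=Q^t+R^q\omega_t\sum_{a=1}^mc_aR^{-\deg P_a}Q_a,
\end{equation}
where
\[
(c_a)_{a=1}^m=\Bigl(\sum\widetilde P(v_l)\widetilde P(v_l)^{\top}\Bigr)^{-1}\sum\widetilde P(v_l)\widetilde P_0(v_l).
\]
By the Schur complement formula,
\[
E_N(i,t)=R^q\omega_t\Bigl|\widetilde P_0(v_0)-\sum_{a=1}^mc_a\widetilde P_a(v_0)\Bigr|=R^q\omega_t\,\bigl|\widetilde\Delta(v)/\widetilde\Gamma(v)\bigr|.
\]
Now \eqref{eq:omega} and \eqref{eq:dets} show that $E_N(i,t)$ differs from $(N^{-1/D}e^{\lambda t})^q$, in either direction, by a factor at most $CN^{\tau+q\gamma+\eps/(\lambda D)}\leq N^\theta$. Letting $\eps_0\to0$ along a sequence completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:normal}}

The main point is that the part of $g_{z,t}$ which the model cannot reproduce grows at the full rate $e^{q\lambda t}$.

\begin{lem}\label{lem:jets}
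For $\Leb\otimes\mu$-a.e.\ $(\alpha,z)$, the map $\cL_J^{\psi_z}$ is injective, the map $\cL_{q-1}^{\psi_z}$ is surjective, and for every $\eps>0$ there is $c>0$ such that
\[
\dist\bigl([g_{z,t}]_q,\ \im\cL_q^{\psi_z}\bigr)\geq ce^{(q\lambda-\eps)t}\qquad\text{for all }t\geq1.
\]
\end{lem}

\begin{proof}
Fix $z$ such that $\frac1t\log\|DT^t(z)\|\to\lambda$ and \eqref{eq:rec} holds along its orbit. Prescribing $[\psi_z]_J$ amounts to prescribing the Taylor polynomials of $h_\alpha$ at the distinct points $z,T^{-1}z,\ldots,T^{-k+1}z$. By Lemma \ref{lem:interp}, the affine map $\alpha\mapsto[\psi_z]_J$ is onto. So for a.e.\ $\alpha$ each $\cL_j^{\psi_z}$, $j\leq J$, has the largest possible rank. This proves the first two assertions.

Choose $\psi^0$ such that $\cL_{q-1}^{\psi^0}$ is surjective and $\cL_q^{\psi^0}$ has the largest possible rank $\varrho$. Choose $S_1,\ldots,S_\varrho\in\cV$ whose images form a basis of $\im\cL_q^{\psi^0}$. This image is a proper subspace of $\cP_q$ which projects onto $\cP_{q-1}$, so it omits some homogeneous polynomial of degree $q$. Such polynomials are spanned by the $q$-th powers of linear forms. Hence $\varphi_0^q\notin\im\cL_q^{\psi^0}$ for some linear form $\varphi_0$ of operator norm one.

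Let $\Theta_t(\alpha)$ be the Gram determinant of the vectors
\[
\cL_q^{\psi_z}S_1,\ \ldots,\ \cL_q^{\psi_z}S_\varrho,\ [g_{z,t}]_q.
\]
It is a polynomial in $\alpha$ of degree at most $b_1=2(pm+1)$. We shall exhibit one point at which it is large.

Let $A_t$ be the derivative at $0$ of $\kappa_{T^tz}^{-1}\circ T^t\circ\kappa_z$, so that $\|A_t\|=\|DT^t(z)\|$. Choose a linear form $\varphi_t$ of norm one and $O_t\in O(d)$ with $\varphi_t\circ A_t=\|A_t\|\,\varphi_0\circ O_t$. By \eqref{eq:rec}, the points $T^tz,z,\ldots,T^{-k+1}z$ have mutual distances at least $c(z)t^{-a_0}$. Lemma \ref{lem:interp} gives $\alpha_t\in\cH$, with $\|\alpha_t\|\leq C(z)t^{a_0b_0}$, for which
\[
[\psi_z]_J=[\psi^0\circ O_t]_J,\qquad[h_{\alpha_t}\circ\kappa_{T^tz}]_J=\varphi_t^q.
\]
For this parameter $[g_{z,t}]_q=\|A_t\|^q\,\varphi_0^q\circ O_t$. The inner product is $O(d)$-invariant, so $\Theta_t(\alpha_t)=c\|A_t\|^{2q}$, with $c>0$ independent of $t$. Consequently
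\[
\sup\nolimits_{\cB}\Theta_t\geq c(z)\,t^{-a_0b_0b_1}\|A_t\|^{2q}.
\]
By \eqref{eq:remez}, the set where $\Theta_t\leq t^{-2b_1}\sup_\cB\Theta_t$ has measure at most $Ct^{-2}$. Also $\Theta_t>0$ almost everywhere. The Borel--Cantelli lemma shows that for a.e.\ $\alpha$ and every $\eps>0$ we have $\Theta_t(\alpha)\geq ce^{2(q\lambda-\eps)t}$ for all $t\geq1$.

For such $\alpha$, the vectors $\cL_q^{\psi_z}S_a$ are independent, so they span $\im\cL_q^{\psi_z}$ by the maximality of $\varrho$. The squared distance in the statement is $\Theta_t(\alpha)$ divided by their Gram determinant, which does not depend on $t$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:normal}]
Take $(\alpha,z)$ satisfying Lemma \ref{lem:jets}, and Lemma \ref{lem:deriv} for $h_\alpha$. Filter $\cV$ by the order of vanishing of $Q\circ\psi_z$ at $0$. For $Q\neq0$ this order is at most $J$. So there is a basis $Q_1,\ldots,Q_m$ such that the lowest order terms $P_a$ of $Q_a\circ\psi_z$ are orthonormal. Taylor's formula gives \eqref{eq:normal} for $a\geq1$.

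Since $\cL_{q-1}^{\psi_z}$ is surjective, the $P_a$ of degree less than $q$ span $\cP_{q-1}$. Solving a triangular system, we find $Q^t\in\cV$ such that
\[
U=[g_{z,t}-Q^t\circ\psi_z]_q
\]
is homogeneous of degree $q$ and orthogonal to $P_1,\ldots,P_m$. The system does not depend on $t$, so
\[
\|Q^t\|+\|U\|\leq C\|[g_{z,t}]_q\|\leq Ce^{(q\lambda+\eps)t}.
\]
On the other hand $\|U\|\geq ce^{(q\lambda-\eps)t}$ by Lemma \ref{lem:jets}. Put $\omega_t=\|U\|$ and $P_0=U/\omega_t$. By Lemma \ref{lem:deriv},
\[
|(g_{z,t}-Q^t\circ\psi_z)(Rv)-R^qU(v)|\leq CR^{q+1}e^{((q+1)\lambda+\eps)t}.
\]
Dividing by $R^q\omega_t$ gives \eqref{eq:normal} for $a=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:position}}

Fix a typical $\alpha$. Let $G$ be an $\eps$-regular set of measure close to one, on which the constants in Lemma \ref{lem:deriv} and Proposition \ref{prop:normal} are bounded. Put
\[
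\rho=R^2,\qquad b'=b(K+1)+1,\qquad\delta=\bN^{-\tau/(2b')}.
\]
By \eqref{eq:eta}, $Re^{(\lambda+2\eps)t}=o(\delta^{b'})$ for $t\leq t_n$. For $z\in G$ define a measure on $B(0,4)\subset\R^d$ by
\[
\nu_z(S)=\mu\bigl(B(G,\rho)\cap\kappa_z(RS)\bigr).
\]
Its mass is at most $CR^{D-\eps}$. Let $c_0=2+2/\lambda$. Let $\beta=D-d+1$ under (A1) and $\beta=1$ under (A2).

\begin{lem}\label{lem:nonconc}
The set $G$ can be chosen so that for all large $n$, all $z\in G$ and $1\leq t\leq t_n$,
\[
\nu_z^{\otimes(K+1)}\{|F_{z,t}|\leq\delta^{b'}\}\leq CR^{(K+1)(D-c_0\eps)}\delta^\beta.
\]
\end{lem}

\begin{proof}
\emph{Case} (A1). Let $F$ be a polynomial in $l$ vector variables, of degree at most $b$, with a coefficient of modulus at least $1$. We claim that
\[
\nu_z^{\otimes l}\{|F|\leq\delta^{bl}\}\leq C_lR^{l(D-c_0\eps)}\delta^\beta.
\]
For $l=1$, Lemma \ref{lem:cover} and \eqref{eq:frostman} give the bound $C\delta^{1-d}(R\delta)^{D-\eps}\leq CR^{D-2\eps}\delta^\beta$. For $l>1$, expand $F$ in monomials of the last variable. One of the coefficients, say $F'$, is a polynomial in $l-1$ variables of the same kind. The set $\{|F'|\leq\delta^{b(l-1)}\}$ is controlled by induction. Outside it, the case $l=1$ applies to $\delta^{-b(l-1)}F$ as a function of the last variable. This proves the claim. Apply it with $l=K+1$ to $F_{z,t}/\delta$.

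\emph{Case} (A2). Now $m=q=1$, the polynomials $P_1$ and $Q^t$ are constant, and $F_{z,t}$ is a fixed non-zero multiple of $P_0(v_0)-\frac1K\sum_{l\geq1}P_0(v_l)$. By Fubini's theorem it suffices to prove
\begin{equation}\label{eq:slab}
\nu_z\{|P_0-w|\leq\delta\}\leq CR^{D-c_0\eps}\delta\qquad\text{for every }w\in\R.
\end{equation}

There is a measurable partition $\mathcal W$ such that, for a.e.\ $y$, the atom $\mathcal W(y)$ is a bounded subset of the unstable manifold of $y$ and contains a neighbourhood of $y$ in it \cite{LS82}. As $\mu$ is SRB, the conditional measures $\mu_y$ have positive continuous densities \cite[Corollary 6.1.4]{LY85}. Let $E^u(y)$ be the unstable space and $d_u$ its dimension.

Take a unit vector $e\in E^u(y)$ with exponent $\lambda$. The space $\cH$ contains the linear functions, so
\[
\Leb\{\alpha:|D(h_\alpha\circ T^t)(y)e|\leq t^{-2}\|DT^t(y)e\|\}\leq Ct^{-2}.
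\]
Also, $D(h_\alpha\circ T^t)(y)e\neq0$ for a.e.\ $\alpha$. By the Borel--Cantelli lemma and Fubini's theorem, we may assume that for our $\alpha$ and a.e.\ $y$
\begin{equation}\label{eq:unstable}
\|D(h_\alpha\circ T^t)(y)|_{E^u(y)}\|\geq c(y)e^{(\lambda-\eps)t}\qquad(t\geq1).
\end{equation}
Choose $G_0$ of measure close to one such that, with uniform constants for $y\in G_0$, the bound \eqref{eq:unstable} holds, the part of $\mathcal W(y)$ in a ball of fixed radius around $y$ is a $C^2$-bounded graph over a neighbourhood of $0$ in $E^u(y)$, and the density of $\mu_y$ there is bounded above and below. By the density theorem we can shrink $G$ so that $G\subset G_0$ and $\mu(B(y,s))\leq2\mu(G_0\cap B(y,s))$ for all $y\in G$ and $s\leq s_0$.

Write $g=h_\alpha\circ T^t$. Let $S$ be the image of the slab in \eqref{eq:slab} under $v\mapsto\kappa_z(Rv)$, and let $S'=B(S,3\rho)\subset B(z,5R)$. By \eqref{eq:normal} and Lemma \ref{lem:deriv}, $g(S')$ lies in an interval of length $CR\omega_t\delta$.

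Let $y\in G_0\cap S'$, and regard $g$ on $\mathcal W(y)$ as a function on the ball of radius $10R$ in $E^u(y)$. By Lemma \ref{lem:deriv}, its gradient varies by at most $CRe^{(2\lambda+\eps)t}=o(e^{(\lambda-\eps)t})$. By \eqref{eq:unstable}, its derivative in some fixed direction is therefore at least $ce^{(\lambda-\eps)t}$ throughout the ball. Integrating along this direction and using \eqref{eq:omega}, we get
\[
\mu_y(S')\leq CR^{d_u}\delta e^{2\eps t}\leq C\delta e^{2\eps t}\mu_y(B(z,6R)).
\]
Integration over the atoms meeting $G_0\cap S'$ gives $\mu(G_0\cap S')\leq C\delta e^{2\eps t}R^{D-\eps}$.

Finally, take a maximal $\rho$-separated subset of $G\cap B(S,\rho)$. The balls of radius $2\rho$ around its points cover $B(G,\rho)\cap S$, have bounded overlap and lie in $S'$. Hence $\mu(B(G,\rho)\cap S)\leq C\mu(G_0\cap S')$. Since $e^{\lambda t}\leq R^{-1}$, this proves \eqref{eq:slab}.
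\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:position}]
Let $\mathcal Z_n$ be a maximal $R$-separated subset of $G$. Let $Y_n$ be the set of points $y$ for which there are $z\in\mathcal Z_n$, $1\leq t\leq t_n$ and integers $i_0=0,i_1,\ldots,i_K\in[-\bN,\bN]$, differing pairwise by at least $n^2$, such that
\[
T^{i_l}y=\kappa_z(Rv_l)\in G\cap B(z,2R)\quad(0\leq l\leq K),\qquad|F_{z,t}(v)|\leq\tfrac12\delta^{b'}.
\]
Moving each of these points by at most $\rho$ changes $F_{z,t}(v)$ by $O(R)=o(\delta^{b'})$. So for fixed $z$, $t$ and $i_1,\ldots,i_K$ we can combine \eqref{eq:decouple} with Lemma \ref{lem:nonconc}. There are at most $CR^{-D-\eps}$ choices of $z$, at most $Cn$ choices of $t$, and at most $C\bN^K$ choices of the integers. Therefore
\begin{align*}
\mu(Y_n)&\leq Cn\bN^KR^{-D-\eps}\rho^{-\eps}R^{(K+1)(D-c_0\eps)}\delta^\beta\\
&=Cn\,\bN^{KD\gamma-\beta\tau/(2b')}R^{-(3+c_0(K+1))\eps}.
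\end{align*}
This is summable if $KD\gamma<\beta\tau/(4b')$ and $\eps$ is small. Hence $G'=G\setminus\bigcup_{n\geq n_0}Y_n$ has measure as close to $\mu(G)$ as we like. Arrange that $C_1(1-\mu(G'))<\eps_0$.

Apply Lemma \ref{lem:stone} to $G'$, and Proposition \ref{prop:true} with $\gamma/2$. For a.e.\ $x$ and large $N$, all but at most $\eps_0N$ indices $i$ are such that the points $T^{j_l}x$, $0\leq l\leq K$, lie in $G'\cap B(T^ix,R)$. Fix such an $i$ and choose $z\in\mathcal Z_n$ within $R$ of $T^ix$. By \eqref{eq:rec}, the times $j_l$ differ pairwise by at least $cR^{-1/a_0}\geq n^2$. Since $T^ix\notin Y_n$, we conclude that $|F_{z,t}(v)|>\frac12\delta^{b'}\geq N^{-\tau}$ for all $1\leq t\leq t_n$.
\end{proof}

\section{Spurious Lyapunov exponents}

\begin{proof}[\bf Proof of Theorem \ref{thm:spurious}]
Here $m=k+1=\dim\cP_r$, and $q=r+1$ by Proposition \ref{prop:q}. For a typical $\alpha$, the set $\mathcal U$ of points $z$ at which $\cL_r^{\psi_z}$ is bijective is open and has full measure. For $z\in\mathcal U$ there is a unique affine function $Q_z$ such that $Q_z\circ\phi_\alpha$ and $h_\alpha\circ T$ agree to order $r$ at $z$. It depends continuously on $z$. Let $A(z)$ be the linear part of the map $y\mapsto(Q_z(y),y^{(1)},\ldots,y^{(k-1)})$. Then, as $w\to z$,
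\begin{equation}\label{eq:A}
\phi_\alpha(Tw)-\phi_\alpha(Tz)=A(z)\bigl(\phi_\alpha(w)-\phi_\alpha(z)\bigr)+O(\|w-z\|^{r+1}).
\end{equation}

We first compare $A_{N,i}$ with $A(T^ix)$. Apply Proposition \ref{prop:position} with $\zeta=1/2$; its set $G$ is a compact subset of $\mathcal U$. For $z\in G$, the polynomial $Q^1$ of Proposition \ref{prop:normal} is $Q_z$, and $\deg P_a\leq r$ for $a\geq1$. In \eqref{eq:fit} we have $|c_a|\leq CN^\tau$ by \eqref{eq:dets}. So
\[
\|\widehat Q_{N,i,1}-Q_z\|\leq CRN^\tau\to0
\]
for all but $\eps_0N$ indices $i$, where $z\in G$ is within $4R$ of $T^ix$. The map $A$ is uniformly continuous near $G$, and $\eps_0$ is arbitrary. Thus for a.e.\ $x$ and every $\eps>0$,
\begin{equation}\label{eq:Aconv}
\frac1N\#\{0\leq i<N:\|A_{N,i}-A(T^ix)\|>\eps\}\to0.
\end{equation}

Next we find the exponents of $A$. Let $\mathfrak m_z$ be the $k$-dimensional space of $r$-jets at $z$ of functions vanishing at $z$. For $z\in\mathcal U$, sending a linear form $\varphi$ on $\R^k$ to the jet of $\varphi\circ(\phi_\alpha-\phi_\alpha(z))$ is an isomorphism $I_z:(\R^k)^*\to\mathfrak m_z$. Let $T_z^*:\mathfrak m_{Tz}\to\mathfrak m_z$ be composition with $T$. Formula \eqref{eq:A} says that
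\[
I_z\circ A(z)^*=T_z^*\circ I_{Tz}.
\]
So $A$ is measurably conjugate to the cocycle dual to $T^*$. That cocycle is continuous and invertible. It is block triangular with respect to the order of vanishing, and its diagonal blocks are the symmetric powers $\mathrm{Sym}^jDT$, $1\leq j\leq r$. Its Lyapunov spectrum is the union of the spectra of the blocks, namely $\Lambda_1,\ldots,\Lambda_k$.

Since $\mu$ is invariant, $L^{-1}\log\|I_{T^Lz}^{\pm1}\|\to0$ in measure. By the Oseledets theorem,
\[
\frac1L\log\sigma_a\bigl(A(T^{L-1}z)\cdots A(z)\bigr)\to\Lambda_a\quad\text{in measure, as }L\to\infty.
\]
Fix $L$, and restrict to a set of points $z$, of measure close to one, on which the $L$ factors and their inverses are bounded. There the left-hand side is a uniformly continuous function of the factors. The theorem now follows from \eqref{eq:Aconv} and the ergodic theorem.
\end{proof}

\section{Applications to surface attractors and the method of analogues}

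\subsection{Surface diffeomorphisms}

Let $d=2$ and let $\mu$ be an ergodic SRB measure of positive entropy. It is hyperbolic, and Young's formula \cite{You82} gives $D=1+\lambda_1/|\lambda_2|>1$, so (A1) holds. Examples include the SRB measures of Anosov diffeomorphisms. They also include those of H\'enon maps with Benedicks--Carleson parameters \cite{BY93}, once the map is extended from a neighbourhood of the attractor to a closed surface.

If $D<2$, then \eqref{eq:FS} holds with $k=2$ for every degree $p$. For local linear forecasts we have $q=2$ when $k\leq4$, $q=3$ when $5\leq k\leq8$, and $q=4$ when $9\leq k\leq13$. Thus \eqref{eq:FS} fails already for $p=1$ at the delay length $k=5$ given by the Takens theorem \cite{Tak81}. For instance, take a hyperbolic automorphism of the two-torus with Lebesgue measure, a typical observable, $k=5$ and $K\geq6$. At most points the one-step error of the local linear forecast is $N^{-3/2+o(1)}$, whereas \eqref{eq:FS} predicts $N^{-1}$.

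For $k=5$, Theorem \ref{thm:spurious} gives the exponents $\lambda_1,\lambda_2,2\lambda_1,\lambda_1+\lambda_2,2\lambda_2$ found in \cite{STY98,TY07}. For $k=9$ it adds $3\lambda_1,\ 2\lambda_1+\lambda_2,\ \lambda_1+2\lambda_2$ and $3\lambda_2$.

\subsection{The method of analogues}

Let $\mu$ be an SRB measure satisfying our standing assumptions, in any dimension. Take $p=0$, $K=1$ and $k>D$. Then $E_N(i,t)=|s_{i+t}-s_{j+t}|$, where $y_j$ is the nearest neighbour of $y_i$. Let $S_N(t)$ be a median of $\log E_N(i,t)$ over $0\leq i<N$. By Theorem \ref{thm:main}, for a prevalent observable, $\mu$-a.e.\ $x$ and every $0<c<1/(\lambda D)$,
\[
\frac{S_N(1)}{\log N}\to-\frac1D,\qquad\frac{S_N(\lfloor c\log N\rfloor)-S_N(1)}{c\log N}\to\lambda.
\]
The second limit says that the slope of the divergence curve of nearest neighbours is a consistent estimator of the largest Lyapunov exponent. This is a median version of the estimators of Rosenstein, Collins and De Luca \cite{RCD93} and Kantz \cite{Kan94}, and it requires only $k>D$.

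\end{document}
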